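\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title[Doubling orbits of nilpotent groups]{Embedding doubling orbits of nilpotent groups almost isometrically into bounded dimensional Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a $K$-doubling subset of Hilbert space on which a nilpotent group of step $s$ acts transitively by isometries embeds with distortion $1+\delta$ into a Euclidean space whose dimension depends only on $K$, $s$ and $\delta$. Thus the Lang--Plaut problem, whose answer is negative in general, has a positive answer for every left-invariant metric on every nilpotent group. We deduce the same for every left-invariant metric with finite balls on an arbitrary finitely generated group. We also deduce that the snowflakes of a Carnot group attain their Hilbert space distortion, up to a factor $1+\delta$, in a dimension independent of the snowflaking. This sharpens theorems of Tao and Ryoo. The proof uses no dilations, Lie structure or Nash--Moser iteration. It builds a calculus on the group from the nearly flat pieces of the orbit, by means of escape norms as in the solution of Hilbert's fifth problem.
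\end{abstract}
\maketitle

\section{Introduction}

For metric spaces $X$ and $Y$, let $c_Y(X)$ be the infimum of those $L$ for which some $f:X\to Y$ and $\lambda>0$ satisfy
\[
\lambda d_X(x,x')\le d_Y(f(x),f(x'))\le \lambda L\,d_X(x,x'),\qquad x,x'\in X.
\]
Such an $f$ has \emph{distortion} at most $L$. When $Y$ is Hilbert space we write $c_2(X)$. The space $X$ is \emph{$K$-doubling} if each ball is covered by $K$ balls of half the radius.

A subset of $\R^D$ is doubling and has $c_2<\infty$. Lang and Plaut \cite{LP} (see also \cite{GKL}) asked whether these two properties characterize the spaces that embed bi-Lipschitzly into some $\R^D$. A positive answer would be a form of the Johnson--Lindenstrauss lemma \cite{JL} in which the doubling constant replaces the number of points. A counterexample was recently found \cite{OAI}. We prove that the statement is true, even with distortion close to $1$, for orbits of nilpotent groups.

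\begin{theorem}\label{main}
For all $K,s\in\mathbb N$ and $\delta>0$ there exists $D=D(K,s,\delta)$ with the following property. If $X$ is a $K$-doubling subset of a Hilbert space, and a nilpotent group of step at most $s$ acts transitively on $X$ by isometries, then $c_{\R^D}(X)\le 1+\delta$.
\end{theorem}

The group need not be connected, discrete, torsion-free or finitely generated, and the geometry of $X$ may change from scale to scale. One step of the proof is a compactness argument, so we do not obtain an explicit value of $D$.

Averaging over the group gives the following consequence, which applies in particular to every left-invariant metric on a nilpotent group.

\begin{corollary}\label{nil}
Let $X$ be a $K$-doubling metric space with $c_2(X)\le L$, on which a nilpotent group of step at most $s$ acts transitively by isometries. Then $c_{\R^D}(X)\le(1+\delta)c_2(X)$ for some $D=D(K,s,L,\delta)$.
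\end{corollary}

For discrete spaces no algebraic hypothesis is needed. Call $X$ \emph{coarsely connected} if, for some $r$, any two points are joined by a chain with steps of length at most $r$.

\begin{corollary}\label{fg}
Let $X$ be a coarsely connected metric space with finite balls and a transitive isometry group, for instance any finitely generated group with any left-invariant metric whose balls are finite. Then $X$ embeds bi-Lipschitzly into some $\R^D$ if and only if $X$ is doubling and $c_2(X)<\infty$.
\end{corollary}

For discrete nilpotent groups we also give a criterion that does not mention Hilbert space; see Theorem \ref{intrinsic}.

Some background will explain the role of nilpotent groups. By Assouad's theorem \cite{As}, for $0<\varepsilon\le\frac12$ the snowflake $(X,d^{1-\varepsilon})$ of a $K$-doubling space embeds with distortion $O_K(\varepsilon^{-1/2})$ into a Euclidean space, of dimension depending on $\varepsilon$. Naor and Neiman \cite{NN} removed this dependence at the cost of a larger distortion. They also proposed a counterexample to the Lang--Plaut problem, built from uniformly doubling orbits of the Heisenberg group in Hilbert space that come from \cite{LeeN}. The analogous construction succeeds in $L_p$ for $p>2$ \cite{LafN}, so Theorem \ref{main} is false for subsets of those spaces, even with bounded distortion in place of $1+\delta$.

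In Hilbert space the proposed argument was ruled out by Tao \cite{Tao}, who embedded the snowflakes of the Heisenberg group in bounded dimension with distortion $O(\varepsilon^{-1/2})$. Ryoo \cite{Ryoo} extended this to all Carnot groups. Theorem \ref{main} shows that no other choice of orbits, in any nilpotent groups of bounded step, can give a counterexample. It also strengthens the results of \cite{Tao,Ryoo} from the right order of magnitude to the right constant.

\begin{corollary}\label{carnot}
For every Carnot group $(G,d_G)$ and $\delta>0$ there exists $D=D(G,\delta)$ such that
\[
c_{\R^D}(G,d_G^{1-\varepsilon})\le(1+\delta)\,c_2(G,d_G^{1-\varepsilon})\qquad\text{for all }0<\varepsilon\le\tfrac12 .
\]
\end{corollary}

For general doubling subsets of Hilbert space, distortion $1+\delta$ is available after snowflaking, in a dimension that grows as $\varepsilon\to0$ \cite{BRS,GK}. Ryoo \cite{Ryoo2} recently obtained distortion $O_K(\varepsilon^{-1/2-\theta})$ for these snowflakes in dimension $O_{K,\theta}(1)$. In Theorem \ref{main} the metric is left unchanged, which by \cite{OAI} is impossible without an extra hypothesis. We do not treat general doubling spaces, and we leave the following open.

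\begin{question}
Does Theorem \ref{main} hold for every transitive group of isometries, with $D=D(K,\delta)$?
\end{question}

Our proof does not extend as it stands, since Lemma \ref{second} fails for the group of rigid motions of the plane.

We now outline the argument. Write $X=b(G)$, where $b$ is the orbit map of an affine isometric action. As in \cite{As,Tao,Ryoo}, the embedding is a sum of pieces of amplitudes $\rho_k=A^k$. If the $k$th piece were assembled from bump functions on balls of radius $\rho_k$, every scale would add a fixed amount to the square of the Lipschitz constant. Without snowflaking, these contributions would diverge. The bump functions must therefore be stretched along the directions in which $X$ is nearly straight.

In Section \ref{sec:flat} we construct sets $P_k\subset G$ on which $b$ is additive up to an error $O(\rho_k)$. They may be far longer than $\rho_k$. If $1/e_k(g)$ is the time that the powers of $g$ need to leave $P_k$, the spectral theorem gives
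\[
\sum_k\rho_k^2e_k(g)^2\lesssim|b(g)|^2 .
\]
So we can afford a piece whose increment along $g$ is $O(\rho_ke_k(g))$. Bump functions on $P_k$ with such first differences, and with corresponding second differences, come from a form of Gleason's lemma \cite{Gl,BGT}. Convolving with them decomposes $b$ into almost orthogonal pieces.

It remains to fit all the pieces into the same coordinates. Following Tao \cite{Tao}, we make each piece nearly orthogonal to the increments of the coarser ones. As in \cite{Ryoo2}, we use directions that are constant on the support of each bump, so no derivatives are lost. A volume argument shows that the increments to be avoided lie close to a subspace of bounded dimension, although $G$ may have no tangent space.

Section \ref{sec:prelim} contains preliminaries and Section \ref{sec:bump} constructs the bump functions. Sections \ref{sec:flat} and \ref{sec:LP} give the sets $P_k$ and the decomposition of $b$. The iteration lemma is proved in Section \ref{sec:iter}, and the results stated above are deduced in Section \ref{sec:final}.

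\section{Preliminaries}\label{sec:prelim}

\subsection{Hierarchy of constants}
The constants in $\lesssim$ and $O(\cdot)$, and those called $c$ and $C$, may depend on $K$ and $s$. Other dependencies are shown by subscripts. We choose parameters in the following order.
\begin{itemize}
\item The ratio $A$ of consecutive scales. It depends only on $K,s$, and once fixed it is absorbed into the constants.
\item A large integer $T$, the number of consecutive scales grouped together, depending on $\delta$.
\item A large integer $R$, the size of a partition of unity, depending on $T$.
\item A large integer $J$, the gap between scales that share coordinates, depending on $T$ and $R$.
\end{itemize}

\subsection{Orbits and cocycles}\label{sec:orbits}
Let $X\subset H$ be as in Theorem \ref{main}. We may assume that $H$ is real, that $0\in X$, and that $X$ spans a dense subspace. The closure $\overline X$ is a proper metric space, so its isometry group is second countable and locally compact, and acts properly. Let $G$ be the closure in it of the image of the given group. Then $G$ is nilpotent of step at most $s$ and is transitive on $\overline X$. We write $1$ for its identity and $\vol$ for its Haar measure, which is bi-invariant.

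Each $g\in G$ extends to an affine isometry $v\mapsto\pi(g)v+b(g)$ of $H$. With $d(g)=|b(g)|$ we have
\[
b(yg)=b(y)+\pi(y)b(g),\qquad |b(yg)-b(y)|=d(g).
\]
The balls $B(r)=\{g:d(g)<r\}$ are open, symmetric and precompact. Put $n=\lceil\log_2K\rceil$. For $L\ge1$, the ball $B(Lr)$ is covered by $O(L^n)$ left translates of $B(r)$.

Let $\ell(g)$ be the orthogonal projection of $b(g)$ onto the $\pi$-invariant vectors. Then $\ell$ is a homomorphism, and its image spans a space of dimension at most $n$. Indeed, if $\ell(g_1),\dots,\ell(g_{n+1})$ were independent, the $N^{n+1}$ elements $\prod g_i^{a_i}$, $1\le a_i\le N$, would be uniformly separated and would lie in a ball of radius proportional to $N$. This is impossible for large $N$.

For a function $f$ on $G$ we use the notation
\[
\lambda_gf(y)=f(g^{-1}y),\qquad \nabla_gf=\lambda_gf-f,\qquad \partial_gf(y)=f(yg)-f(y).
\]
We also write $\pi(f)=\int f(y)\pi(y)\,dy$ and $f*f'=\int f(y)\lambda_yf'\,dy$. Note that
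\begin{equation}\label{conv}
\nabla_g(f*f')=(\nabla_gf)*f'=\int f(y)\,\lambda_y\nabla_{y^{-1}gy}f'\,dy .
\end{equation}

\subsection{Some linear algebra}

\begin{lemma}\label{linalg}
Let $\Sigma\ni0$ be a bounded subset of a Hilbert space and let $m\ge0$. There are $v_1,\dots,v_{m+1}\in\Sigma$ and $r\ge0$ such that:
\begin{enumerate}
\item each $v\in\Sigma$ is within $2r$ of a vector $\sum_{i\le m}t_iv_i$ with $|t_i|\lesssim_m1$;
\item if $r>0$, there is a linear map $\Lambda$ to $\R^{m+1}$ that sends $v_1,\dots,v_{m+1}$ to the standard basis, with $\|\Lambda\|\lesssim_m1/r$ and $|\Lambda v|\lesssim_m1$ for $v\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v_i\in\Sigma$ successively so that its distance $r_i$ from the span of its predecessors is at least half of the supremum of such distances. Put $r=r_{m+1}$, so that $r_i\ge r/2$. If some $r_i$ vanishes, then $r=0$ and we ignore $v_i,v_{i+1},\dots$. Let $(v_i')$ be the Gram--Schmidt orthonormalization of $(v_i)$. The coordinates $\langle v,v_i'\rangle/r_i$ are bounded by $2$ on $\Sigma$. In these coordinates the $v_i$ form a unipotent triangular matrix with bounded entries. Its inverse is bounded, and both claims follow.
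\end{proof}

\subsection{Second differences on nilpotent groups}
The quantity
\[
\beta(g)=|b(g)+b(g^{-1})|=|(\pi(g)-1)b(g)|
\]
measures how far the orbit of $g$ is from being straight. It also controls mixed second differences.

\begin{lemma}\label{second}
For all $g,h\in G$ we have $|b(gh)-b(g)-b(h)|=|(\pi(g)-1)b(h)|\lesssim\beta(g)+\beta(h)$.
\end{lemma}

This is a form of the $L^2$ bound for second order Riesz transforms on discrete nilpotent groups; see Alexopoulos \cite{Al}. We include a derivation from Gaussian estimates.

\begin{proof}
Let $\Gamma$ be the free nilpotent group of step $s$ on generators $g,h$, with word length $|\cdot|$. It is a lattice in a Carnot group in which $g,h$ are horizontal. Let $\delta_t$ denote the dilations of that group and $n_h$ its homogeneous dimension. Let $\mu$ give mass $\frac12$ to $1$ and mass $\frac18$ to each of $g^{\pm1},h^{\pm1}$. Given a unitary representation $\sigma$ of $\Gamma$, put $\Delta=I-\sigma(\mu)$. Let $\nabla^j$ denote any product of $j$ of the operators $\sigma(g^{\pm1})-I$, $\sigma(h^{\pm1})-I$. We claim that
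\begin{equation}\label{riesz}
|\nabla^2v|\lesssim|\Delta v| .
\end{equation}

Hebisch and Saloff-Coste \cite{HS} proved that $\mu^{*m^2}(y)\lesssim m^{-n_h}e^{-c|y|^2/m^2}$ for all $y$, and that $\mu^{*m^2}(y)\gtrsim m^{-n_h}$ for $|y|\le cm$. Hence, for some $c_0\in(0,\frac12)$ independent of $m$,
\[
\mu^{*m^2}=c_0\kappa+(1-c_0)\nu .
\]
Here $\kappa,\nu$ are probability measures, and $\kappa(y)$ is proportional to $\varphi(\delta_{1/m}y)$ for a fixed smooth bump $\varphi$ with small support. The right-invariant derivatives of a left translate of $\varphi$ grow at most polynomially with the translation. Therefore $\|\nabla^3\sigma(y)\sigma(\kappa)\|\lesssim m^{-3}(1+|y|/m)^C$. The Gaussian upper bound now gives $\|\nabla^3\sigma(\nu^{*i}*\kappa)\|\lesssim m^{-3}(1+i)^C$.

Suppose that $v$ lies in the spectral subspace $\{\Delta\le\theta^2\}$, with $\theta$ small. Choose $m\asymp1/\theta$ so that $W=(I-\Delta)^{-m^2}$ has norm at most $1+c_0$ on this subspace. Iterating $v=\sigma(\mu^{*m^2})Wv$ gives
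\[
v=\sum_{i\ge0}c_0(1-c_0)^i\sigma(\nu^{*i}*\kappa)W^{i+1}v .
\]
Thus $|\nabla^3v|\lesssim\theta^3|v|$, and this bound is trivial if $\theta$ is not small. Also $|\nabla v|^2\lesssim\langle\Delta v,v\rangle\le\theta^2|v|^2$.

For general $v$, let $v_j$ be its component in $\{4^{-j-1}<\Delta\le4^{-j}\}$. For $i\le j$, moving one difference across the inner product gives
\[
|\langle\nabla^2v_i,\nabla^2v_j\rangle|\lesssim2^{-i}8^{-j}|v_i||v_j|\lesssim2^{i-j}|\Delta v_i||\Delta v_j| .
\]
Summing proves \eqref{riesz}.

Finally, pull $b$ back to $\Gamma$. By Schoenberg's theorem, for each $t>0$ there are a unitary representation $\sigma_t$ and a vector $\xi_t$ with $\langle\sigma_t(y)\xi_t,\sigma_t(y')\xi_t\rangle=e^{-t|b(y)-b(y')|^2}$. For finitely many real coefficients with $\sum a_y=0$, we have $|\sum a_y\sigma_t(y)\xi_t|^2/(2t)\to|\sum a_yb(y)|^2$ as $t\to0$. Apply \eqref{riesz} to $\xi_t$ and let $t\to0$.
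\end{proof}

Since $b(y_1\cdots y_m)=\sum_i\pi(y_1\cdots y_{i-1})b(y_i)$, Lemma \ref{second} implies
\begin{equation}\label{additive}
\Big|b(y_1\cdots y_m)-\sum_ib(y_i)\Big|\le\sum_{j<i}|(\pi(y_j)-1)b(y_i)|\lesssim m^2\max_i\beta(y_i).
\end{equation}

\section{Bump functions adapted to escape norms}\label{sec:bump}

In this section $G$ is any second countable locally compact nilpotent group of step at most $s$. A set $P\subset G$ is \emph{$\gamma$-regular} if it is an open, precompact, symmetric neighborhood of $1$ and
\[
\vol(P^m)\le m^\gamma\vol(P)\qquad\text{for all }m\ge1 .
\]
A power $P^j$ is then $O_{\gamma,j}(1)$-regular. The \emph{escape norm} of $g\in G$ is
\[
e_P(g)=\inf\big(\{1\}\cup\{1/N:\ g,g^2,\dots,g^N\in P\}\big).
\]
It decreases as $P$ increases, and $e_P(g^{-1})=e_P(g)$. Moreover,
\begin{equation}\label{escape}
e_{P^m}(g)\le e_P(g)/m\quad(g\in P),\qquad e_{P^{2m+1}}(y^{-1}gy)\le e_P(g)\quad(y\in P^m,\ g\in G).
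\end{equation}

The next proposition is a variant of Gleason's lemma. The trapping condition and the convolution argument in its proof are adapted from \cite{Gl} and from Breuillard, Green and Tao \cite{BGT}. What we need, and obtain from nilpotency, is a conclusion for the escape norm of the given set $P$.

\begin{proposition}\label{gleason}
There is $M=M(\gamma,s)$ with the following property. If $P$ is $\gamma$-regular, $g_1,\dots,g_l\in P$ and $\sum_ie_P(g_i)\le1$, then $g_1\cdots g_l\in P^M$.
\end{proposition}

\begin{proof}
Suppose not. Then for each $q\in\mathbb N$ there are a group $G$, a $\gamma$-regular set $P$ generating it, and such a product lying outside $P^{(4q)^s}$. We omit the index $q$ from the notation. Fix a nonprincipal ultrafilter; ``most $q$'' refers to it.

\smallskip\noindent\underline{Step 1: a nearly commutative length.}
Let $[x,y]=x^{-1}y^{-1}xy$. Put $C_1=P$, and let $C_i$ consist of the commutators $[x,y]$ with $x\in C_j$, $y\in C_{i-j}$, $0<j<i$. These sets are symmetric, $C_i\subset P^{4^{i-1}}$, and $C_i=\{1\}$ for $i>s$. Give the elements of $C_i$ weight $q^{-i}$, and let $|\cdot|$ be the weighted word length. Its open balls are $\sigma$-compact, hence measurable, and $\{|x|<1\}\subset P^{(4q)^s}$.

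The identity $y^{-1}xy=x[x,y]$ shows that conjugation by an element of $C_j$ multiplies lengths by at most $1+q^{-j}$. The commutator of two words is a product of the commutators of their letters, conjugated by subwords. Consequently,
\begin{equation}\label{conj}
|y^{-1}xy|\le e^{|y|}|x|,\qquad |[x,y]|\le e^{|x|+|y|}|x||y| .
\end{equation}

Among dyadic $t\in[2/q,q^{-1/2}]$, choose one that minimizes $t^{-8s\gamma}\vol\{|x|<t\}$. At the largest admissible $t$ this quantity is $O_{s,\gamma}(q^{5s\gamma}\vol P)$. For $t<q^{-3/4}$ it is at least $q^{6s\gamma}\vol P$. So $t\ge q^{-3/4}$ for large $q$.

Put $\|x\|=100|x|/t$ and $\mathcal B(r)=\{\|x\|<r\}$. Then $\|p\|\le\varepsilon:=100q^{-1/4}$ for $p\in P$. By minimality, $\vol\mathcal B(100)\lesssim_{r,s,\gamma}\vol\mathcal B(r)$ for each fixed $r>0$ and large $q$. The product that we started with lies outside $\mathcal B(100)$.

\smallskip\noindent\underline{Step 2: a trapping set.}
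Let $L$ be the ultralimit of the groups $(G,\|\cdot\|)$, that is, the bounded sequences modulo those whose length tends to $0$ along the ultrafilter. By \eqref{conj} and $t\to0$, it is an abelian group with a complete invariant metric. The volume bound makes its ball of radius $10$ totally bounded, so $L$ is locally compact.

By Pontryagin duality there is a compact set $\Omega$ of characters for which the neighborhoods
\[
V_a=\{x\in L:|\arg\chi(x)|\le a\text{ for all }\chi\in\Omega\}
\]
satisfy $V_1\subset\{\|x\|<1\}$. We have $V_aV_{a'}\subset V_{a+a'}$. Also, if $x,x^2,\dots,x^{10}\in V_1$, then $x\in V_{1/10}$.

Fix $r<\frac1{10}$ with $\{\|x\|\le2r\}\subset V_{1/20}$. Take a finite $r$-dense subset $\{x_i\}$ of $V_{1/10}$ that contains $1$. Choose representing sequences, using the constant sequence for $1$, and define in each $G$ the open set $U=\bigcup_ix_i\mathcal B(2r)P$. For most $q$ we have $P\cup\mathcal B(r)\subset U\subset\mathcal B(2)$, and
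\begin{equation}\label{trap}
y,y^2,\dots,y^{10}\in U^2\mathcal B(r)\quad\Longrightarrow\quad y\in U .
\end{equation}
Indeed, a sequence of counterexamples to \eqref{trap} would define an element of $L$ whose first ten powers lie in $V_{7/20}$. That element lies in $V_{1/10}$, so most terms of the sequence lie in $U$, a contradiction.

\smallskip\noindent\underline{Step 3: bootstrapping.}
Fix a large $q$ as in Step 2. The constants below do not depend on $q$. For $\eta>0$, let $\kappa_\eta(y)$ be the infimum of $\sum_i(e_P(p_i)+\eta)$ over factorizations $y=p_1\cdots p_l$ with $p_i\in P$, the empty one included. We claim that for $\eta=1,\frac12,\frac14,\dots$,
\begin{equation}\label{boot}
\kappa_\eta(y)<2\quad\Longrightarrow\quad y\in U .
\end{equation}
For small $\eta$ this places our product in $\mathcal B(2)$, which is the desired contradiction.

For $\eta=1$, \eqref{boot} holds since $P\subset U$. Assume it for $\eta$, and set
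\[
\psi(x)=\big(1-\inf\{\kappa_\eta(y):x\in yU\}\big)_+ .
\]
This function is lower semicontinuous, equals $1$ on $U$, and vanishes off $U^2$. For $g\in P$ it satisfies $|\psi(gx)-\psi(x)|\le e_P(g)+\eta$.

Let $\varphi$ be the probability density proportional to $(r-\|y\|)_+$. For bounded $f$ write $\bar f(x)=\int f(xy)\varphi(y)\,dy$. By \eqref{conj} and the volume bound, for $p\in P$ and $\|x\|\le6$,
\begin{equation}\label{smoothing}
|\bar f(px)-\bar f(x)|\le\|f\|_\infty\|\nabla_{x^{-1}px}\varphi\|_1\lesssim\varepsilon\|f\|_\infty .
\end{equation}
Suppose that $g,\dots,g^N\in P$. Apply \eqref{smoothing} to $f=\psi(g\,\cdot)-\psi$ and $p=g^i$, and sum over $0\le i<N$. This gives
\[
\bar\psi(g^Nx)-\bar\psi(x)=N\big(\bar\psi(gx)-\bar\psi(x)\big)+O\big(N\varepsilon(e_P(g)+\eta)\big).
\]
By \eqref{smoothing} the left side is $O(\varepsilon)$. Dividing by $N$ and optimizing in $N$, we get
\[
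|\bar\psi(gx)-\bar\psi(x)|\lesssim\varepsilon(e_P(g)+\eta).
\]
This also holds for $\|x\|>6$, because $\bar\psi$ vanishes off $U^2\mathcal B(r)\subset\mathcal B(5)$.

Now let $\kappa_{\eta/2}(y)<2$, so that $\kappa_\eta(y)<4$. Since $\bar\psi(1)=1$, we have $\bar\psi(y^i)=1-O(\varepsilon)>0$ for $i\le10$. By \eqref{trap}, $y\in U$. This proves \eqref{boot} for $\eta/2$.
\end{proof}

\begin{corollary}\label{bump}
There is $M=M(\gamma,s)$ such that every $\gamma$-regular $P$ admits a function $\varphi:G\to[0,M]$ with $\varphi(y^{-1})=\varphi(y)$, $\varphi\ge1$ on $P$, $\varphi=0$ off $P^M$, and
\[
\|\nabla_h\varphi\|_\infty\le Me_P(h),\qquad\|\nabla_h\nabla_g\varphi\|_\infty\le Me_P(g)e_P(h)\qquad(g\in P,\ h\in G).
\]
\end{corollary}

\begin{proof}
Let $M_0$ be the constant of Proposition \ref{gleason}, and put
\[
\psi_P(x)=\Big(1-\inf\Big\{\sum_ie_P(g_i):x\in g_1\cdots g_lP,\ g_i\in P\Big\}\Big)_+ .
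\]
This equals $1$ on $P$, vanishes off $P^{M_0+1}$, and has $\|\nabla_h\psi_P\|_\infty\le e_P(h)$ for all $h\in G$. Let $P'=P^{2M_0+5}$ and $\varphi_0=\psi_P*\psi_{P'}/\vol P$. Then $\varphi_0\ge1$ on $P^2$. By \eqref{conv},
\[
\nabla_h\nabla_g\varphi_0=\frac1{\vol P}\int\nabla_g\psi_P(y)\,\lambda_y\nabla_{y^{-1}hy}\psi_{P'}\,dy .
\]
For $g\in P$ the integral is over $P^{M_0+2}$, so \eqref{escape} bounds the result by $O_{\gamma,s}(e_P(g)e_P(h))$. The bounds on the size, support and first differences of $\varphi_0$ are immediate. To obtain symmetry, take $\varphi=\varphi_0*\check\varphi_0/\vol P$, where $\check\varphi_0(y)=\varphi_0(y^{-1})$.
\end{proof}

\section{Flat pieces of an orbit}\label{sec:flat}

We return to the setting of Section \ref{sec:orbits}. For $g\in G$, let $\nu_g$ be the spectral measure of $b(g)$ for the complexification of $\pi(g)$. It is a measure of mass $d(g)^2$ on the unit circle. Define
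\[
\omega_g(t)=(t\,d(g))^{1/2}+t\Big(\int\min\Big\{t|z-1|,\frac1{t|z-1|}\Big\}\,d\nu_g(z)\Big)^{1/2},\qquad t>0 .
\]
For $u\ge1$ we have $u^{1/2}\omega_g(t)\le\omega_g(ut)\le u^{3/2}\omega_g(t)$. The identity
\[
\beta(g^N)^2=\int|z^N-1|^2\,|1+z+\dots+z^{N-1}|^2\,d\nu_g(z)
\]
gives $\beta(g^N)\le3\omega_g(N)$.

For $\rho\ge1$ let $\tau_\rho(g)$ be the solution of $\omega_g(\tau)=\rho$, with $\tau_\rho(g)=\infty$ if $d(g)=0$. Then $\tau_\rho(g^{-1})=\tau_\rho(g)$ and
\begin{equation}\label{tau}
\tau_{u\rho}(g)\ge u^{2/3}\tau_\rho(g),\qquad u\ge1 .
\end{equation}
It will matter that $\frac23>\frac12$. Set
\[
S_\rho=\{g^N:\ g\in B(\rho),\ 1\le N\le\max(1,\tau_\rho(g))\},\qquad P(\rho)=B(\rho)S_\rho^{\,n}B(\rho).
\]
These sets are symmetric and increase with $\rho$. On $S_\rho$ we have $\beta\le3\rho$ and $d\le\rho^2$. In particular, $P(\rho)$ is open and precompact. We may assume $n\ge1$, so that $S_\rho\subset P(\rho)\subset S_\rho^{\,n+2}$.

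\begin{lemma}\label{flat}
Let $\rho,R,m\ge1$ and $E=P(\rho)\cup B(R\rho)$. Then:
\begin{enumerate}
\item (flatness) $|b(yy')-b(y)-b(y')|\lesssim m^2R\rho$ for $y,y'\in E^m$;
\item (growth) $\vol(E^m)\le(2mR)^C\vol P(\rho)$, and in particular $P(\rho)$ is $O(1)$-regular;
\item (nesting) $E^m\subset P(Cm^2R\rho)$;
\item (improved nesting) $P(\rho)^m\subset P(Cm^{3/2}\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $E^m$ is a product of $O(m)$ elements of $S_\rho\cup B(R\rho)$, each of which has $\beta\le3R\rho$. So (1) follows from \eqref{additive}.

Let $g^N$ be as in the definition of $S_\rho$, and put $f(i)=b(g^i)-\frac iNb(g^N)$ for $0\le i\le N$. Then $f(0)=f(N)=0$, and
\[
|f(i+j)+f(i-j)-2f(i)|=\beta(g^j)\le3\rho .
\]
Take $i$ to maximize $|f|$ and $j=\min(i,N-i)$. This shows that $|f|\le3\rho$.

Apply Lemma \ref{linalg} to $\Sigma=b(S_\rho)$ with the integer $n$, and write $v_i=b(g_i^{N_i})$. For $t\in\R^{n+1}$ let $p(t)=\prod_ig_i^{\lfloor t_iN_i\rfloor}$. If $|t|\lesssim m$, then $p(t)$ is a product of $O(m)$ elements of $S_\rho$. Using the previous paragraph, \eqref{additive} and $|v_i|/N_i\le\rho$, we get
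\begin{equation}\label{pt}
b(p(t))=\sum_it_iv_i+O(m^2\rho).
\end{equation}
Suppose that $r>0$. By Lemma \ref{linalg}(2) and \eqref{pt} with $m=1$, an $(n+1)$-dimensional Euclidean ball of radius $r$ lies within $O(\rho)$ of $b(G)$. If $r/\rho$ is large, this gives $\gtrsim(r/\rho)^{n+1}$ points of $b(G)$ that are $\rho$-separated and lie in a ball of radius $2r$. Doubling allows only $O((r/\rho)^n)$ such points. Hence $r\lesssim\rho$.

Now let $y\in E^m$. By \eqref{additive} and Lemma \ref{linalg}(1), there is $t\in\R^n\times\{0\}$ with $|t|\lesssim m$ and $b(y)=\sum t_iv_i+O(m^2R\rho)$. Thus $y\in p(t)B(\rho')$ with $\rho'=Cm^2R\rho$. For large $C$, each of the $n$ factors of $p(t)$ belongs to $S_{\rho'}$. This follows from \eqref{tau} if $N_i>1$, and from the triangle inequality if $N_i=1$. This proves (3).

Write $t=t'+t''$ with $t'\in\Z^n$ and $t''\in[0,1)^n$. By (1) and \eqref{pt}, we have $d(p(t')^{-1}yp(t'')^{-1})\lesssim m^2R\rho$. Also $p(t'')\in S_\rho^{\,n}$. Therefore $y\in p(t')B(Cm^2R\rho)S_\rho^{\,n}$. There are $O(m^n)$ choices of $t'$, and the ball is covered by $O((m^2R)^n)$ left translates of $B(\rho)$. This proves (2).

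For (4), put $m'=(n+2)m$ and $\rho'=(m')^{3/2}\rho$. By \eqref{tau} and the triangle inequality, the first $m'$ powers of any $y\in S_\rho$ lie in $S_{\rho'}$. So $e_{P(\rho')}(y)\le1/m'$. Proposition \ref{gleason} and (3) give $P(\rho)^m\subset S_\rho^{m'}\subset P(\rho')^M\subset P(C\rho')$.
\end{proof}

From now on, $M$ denotes a constant for which Corollary \ref{bump} holds for all the sets $P(\rho)^3$. For $k\ge0$ put
\[
\rho_k=A^k,\qquad P_k=P(\rho_k),\qquad e_k=e_{P_k},\qquad t_k(g)=\rho_ke_k(g).
\]
By Lemma \ref{flat}(4), we can fix a perfect square $A\ge4$ so large that
\begin{equation}\label{nest}
P_k^{2\sqrt A}\subset P_{k+1}\qquad\text{and}\qquad2\sqrt A\ge3M+1 .
\end{equation}
In particular,
\begin{equation}\label{decay}
e_j(h)\le(4A)^{(k-j)/2}\qquad(h\in P_k,\ j\ge k).
\end{equation}

\begin{lemma}\label{square}
For every $g\in G$ we have $\sum_{k\ge0}t_k(g)^2\lesssim d(g)^2$.
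\end{lemma}

\begin{proof}
The terms with $\rho_k\le d(g)$ are bounded by a geometric series. For the others, $e_k(g)\le2/\tau_k$, where $\tau_k=\tau_{\rho_k}(g)$. We may assume that $d(g)>0$. One of the two summands in $\omega_g(\tau_k)=\rho_k$ is at least $\rho_k/2$, so
\[
\frac{\rho_k^2}{\tau_k^2}\le\frac{16\,d(g)^2}{\rho_k^2}+4\int\min\Big\{\tau_k|z-1|,\frac1{\tau_k|z-1|}\Big\}\,d\nu_g(z).
\]
By \eqref{tau} we have $\tau_{k+1}\ge2\tau_k$. Hence the integrands have a bounded sum.
\end{proof}

\section{A Littlewood--Paley decomposition of the orbit map}\label{sec:LP}

We say that a map $f$ from $G$ to a Hilbert space is \emph{$k$-smooth with constant $L$} if
\[
|f|\le L,\qquad|\partial_hf|\le Le_k(h),\qquad|\partial_h\partial_gf|\le Le_k(g)e_k(h)\qquad(g\in P_k,\ h\in G).
\]
The identity $\partial_g(ff')=f\,\partial_gf'+(\partial_gf)(f'+\partial_gf')$ shows that a product of maps with constants $L,L'$ has constant $O(LL')$. If $L=O(1)$ and $\Theta$ is bounded with bounded first and second derivatives, then $\Theta\circ f$ has constant $O(1)$. This follows from $\partial_g(\Theta\circ f)=\int_0^1\Theta'(f+t\partial_gf)\,dt\cdot\partial_gf$.

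\begin{proposition}\label{LP}
For every $T\ge1$ there are vectors $u_k\in H$, $k\ge0$, such that $y\mapsto\pi(y)u_k$ is $k$-smooth with constant $O_T(\rho_k)$, and for all $g\in G$,
\begin{equation}\label{plancherel}
d(g)^2=|\ell(g)|^2+\frac1T\sum_{k\ge0}|(\pi(g)-1)u_k|^2+O\Big(\frac{d(g)^2}T\Big)+O_T(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mu_k$ be the function of Corollary \ref{bump} for $P_k^3$, normalized to have integral $1$. Put $\Phi_k=\mu_0*\dots*\mu_k$. By induction and \eqref{nest}, $\Phi_k$ vanishes off $P_k^{3M+1}\subset P_{k+1}$. Since $\Phi_{k-1}$ vanishes off $P_k$, \eqref{conv} and \eqref{escape} give
\begin{equation}\label{Phi}
\|\nabla_h\Phi_k\|_\infty\lesssim\frac{e_k(h)}{\vol P_k},\qquad\|\nabla_h\nabla_g\Phi_k\|_\infty\lesssim\frac{e_k(g)e_k(h)}{\vol P_k}\qquad(g\in P_k,\ h\in G).
\end{equation}
These differences vanish off sets of volume $O(\vol P_k)$.

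Let $v_k=\int b\,\mu_k$ and $z_k=\int b\,\Phi_k$. As $\mu_k$ is symmetric, $v_k=\frac12\int(b(y)+b(y^{-1}))\mu_k(y)\,dy$. So $|v_k|\lesssim\rho_k$ by Lemma \ref{flat}(1). The cocycle identity gives
\begin{equation}\label{wk}
w_k:=z_{k+1}-z_k=\pi(\Phi_k)v_{k+1}.
\end{equation}
By \eqref{Phi}, the map $y\mapsto\pi(y)w_k$ is $k$-smooth with constant $O(\rho_k)$. Hence
\[
u_k=w_k+\dots+w_{k+T-1}
\]
has the required smoothness.

Fix $g$ and put $a_k=(\pi(g)-1)w_k$. For $k\le j$,
\[
|\langle a_k,a_j\rangle|=|\langle w_k,(\pi(g^{-1})-1)(\pi(g)-1)w_j\rangle|\lesssim\rho_k\rho_je_j(g)^2=A^{k-j}t_j(g)^2 .
\]
(If $g\notin P_j$, then $e_j(g)=1$ and the bound is trivial.) Lemma \ref{square} therefore yields
\begin{equation}\label{ortho}
\sum_{j,k}(1+|j-k|)\,|\langle a_k,a_j\rangle|\lesssim d(g)^2 .
\end{equation}
In particular $\sum a_k$ converges, and so does the sequence
\[
b_k(g):=b(g)+(\pi(g)-1)z_k=\int b(y)\,\nabla_g\Phi_k(y)\,dy .
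\]

We identify its limit. Given $h\in G$, we have $g,h\in P_k$ for large $k$. Then Lemma \ref{flat}(1) and \eqref{Phi} give $|(\pi(h)-1)b_k(g)|\lesssim t_k(g)$, which tends to $0$. So the limit is an invariant vector. Since $(\pi(g)-1)z_k$ is orthogonal to the invariant vectors, the limit is $\ell(g)$. Thus
\[
b(g)-\ell(g)=-(\pi(g)-1)z_0-\sum_ka_k .
\]
As $|z_0|\lesssim1$, we obtain $d(g)^2=|\ell(g)|^2+|\sum a_k|^2+O(1+d(g))$.

Finally, set $a_j=0$ for $j<0$. By \eqref{ortho},
\[
\frac1T\sum_{k>-T}|a_k+\dots+a_{k+T-1}|^2=\sum_{i,j}\Big(1-\frac{|i-j|}T\Big)_+\langle a_i,a_j\rangle=\Big|\sum_ka_k\Big|^2+O\Big(\frac{d(g)^2}T\Big).
\]
The terms with $k<0$ contribute $O_T(1)$, and $d(g)\le d(g)^2/T+T$. This proves \eqref{plancherel}.
\end{proof}

\section{Main iteration lemma}\label{sec:iter}

We first cut the map $y\mapsto\pi(y)u_k$ into pieces of bounded dimension. The integers $\gamma$ and $M_1$ below depend only on $K$ and $s$.

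\begin{lemma}\label{pieces}
Let $k\ge0$ and $E=P_k\cup B(R\rho_k)$. There are a $\gamma$-regular set $Q=E^{m_0}$ with $R\le m_0\lesssim_R1$, a countable set $\mathcal N\subset G$, subspaces $H_x\subset H$ of dimension $O_{R,T}(1)$, and maps $Y_x:G\to H_x$ for $x\in\mathcal N$, with the following properties.
\begin{enumerate}
\item (locality) The sets $xQ$ are pairwise disjoint, and $Y_x$ vanishes off $xQ^{M_1}$.
\item (smoothness) Each $Y_x$ is $k$-smooth with constant $O_T(\rho_k)$.
\item (increments) For $y\in G$ and $g\in B(R\rho_k)$,
\[
\sum_{x\in\mathcal N}|\partial_gY_x(y)|^2=|(\pi(g)-1)u_k|^2+O_T\big(t_k(g)^2/R\big).
\]
\end{enumerate}
\end{lemma}

Disjointness and regularity imply that
\begin{equation}\label{count}
\#(\mathcal N\cap yQ^m)\le(m+1)^\gamma\qquad(y\in G,\ m\ge1).
\end{equation}

\begin{proof}
Let $\gamma=C+1$, where $C$ is the exponent in Lemma \ref{flat}(2), taken to be an integer. Choose $m_0\ge R$ to maximize $\vol(E^m)/m^\gamma$ over $m\ge R$. This ratio is at most $(2R)^C\vol(E)/m$, and at $m=R$ it is at least $\vol(E)/R^\gamma$. So the maximum is attained, with $m_0\lesssim_R1$. By maximality, $Q=E^{m_0}$ is $\gamma$-regular.

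Take $\mathcal N$ maximal subject to the sets $xQ$ being disjoint. Then the sets $xQ^2$ cover $G$. Let $\varphi$ be the function of Corollary \ref{bump} for $Q^2$, and choose $M_1$ so that it vanishes off $Q^{M_1}$. The vector $(\varphi(y^{-1}x))_{x\in\mathcal N}\in\ell_2(\mathcal N)$ has norm at least $1$. By \eqref{count} it has $O(1)$ nonzero entries. Let $\chi(y)=(\chi_x(y))_x$ be its normalization to unit length. Then $\chi$ is $k$-smooth with constant $O(1)$. By \eqref{escape},
\begin{equation}\label{slow}
|\partial_g\chi|\lesssim e_Q(g)\le e_k(g)/R\qquad(g\in E).
\end{equation}

Write $U(y)=\pi(y)u_k$. We claim that there is a subspace $H'$ of dimension $O_{R,T}(1)$ such that
\begin{equation}\label{HS}
\dist(\partial_gU(y),H')\le t_k(g)/R\qquad(y\in Q^{M_1},\ g\in Q).
\end{equation}
By \eqref{wk}, $\partial_gU(y)=\sum_{j=k}^{k+T-1}\pi(\lambda_y\nabla_g\Phi_j)v_{j+1}$. The function $\lambda_y\nabla_g\Phi_j$ has $L^2$ norm $O(e_j(g)(\vol P_j)^{-1/2})$. It vanishes off $Z_j=Q^{M_1+1}P_j^{3M+1}$, and $\vol Z_j\lesssim_R\vol P_j$ by Lemma \ref{flat}(2). The operator $f\mapsto\pi(f)v_{j+1}$ on $L^2(Z_j)$ has Hilbert--Schmidt norm $|v_{j+1}|(\vol Z_j)^{1/2}$. So the $j$th summand is within $O_R(t_j(g)/\sqrt N)$ of the span of the first $N$ singular vectors of this operator in $H$. Since $t_j\le A^Tt_k$, a large $N=O_{R,T}(1)$ gives \eqref{HS}.

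Put $H_x=\pi(x)H'$, let $\Pi_x$ be the orthogonal projection onto it, and define $Y_x=\chi_x\Pi_xU$. Properties (1) and (2) follow. For (3), write
\[
\partial_gY_x(y)=\chi_x(y)\Pi_x\partial_gU(y)+\partial_g\chi_x(y)\,\Pi_xU(yg).
\]
By \eqref{HS} and $\sum\chi_x^2=1$, the first terms have $\ell_2$ norm $|(\pi(g)-1)u_k|+O(t_k(g)/R)$. By \eqref{slow}, the second terms have $\ell_2$ norm $O_T(t_k(g)/R)$. Squaring gives (3).
\end{proof}

Define
\[
\sigma_k(g)=\sum_{j\ge k+J}(4A)^{(k-j)/2}\,t_j(g).
\]
By Cauchy--Schwarz and Lemma \ref{square},
\begin{equation}\label{errors}
\sum_{k\ge0}t_k(g)\big(4^{-J}t_k(g)+\sigma_k(g)\big)\lesssim2^{-J}d(g)^2 .
\end{equation}

\begin{lemma}[main iteration lemma]\label{iteration}
There are $L=O_T(1)$ and $D_0=O_{R,T}(1)$ such that the following holds when $J$ is large in terms of $R$. Let $k\ge0$. Let $F=\sum_jf_j$ be a finite sum over distinct indices $j\ge k+J$, where $f_j:G\to\R^{D_0}$ is $j$-smooth with constant $L\rho_j$. Then there is $f_k:G\to\R^{D_0}$, $k$-smooth with constant $L\rho_k$, such that for all $y\in G$ and $g\in B(R\rho_k)$,
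\begin{align}
|\partial_gf_k(y)|^2&=|(\pi(g)-1)u_k|^2+O_T\big(t_k(g)^2/R\big),\label{diag}\\
|\langle\partial_gf_k(y),\partial_gF(y)\rangle|&\lesssim_{R,T}t_k(g)\big(4^{-J}t_k(g)+\sigma_k(g)\big).\label{cross}
\end{align}
\end{lemma}

\begin{proof}
We use the objects of Lemma \ref{pieces}. Let $N$ be a large integer depending only on $\gamma$, and put $m=(\gamma+1)N+M_1+1$. By Lemma \ref{flat}(3), $Q^m\subset P_{k+O_R(1)}$. So for $J$ large, \eqref{decay} and the smoothness of the $f_j$ give
\begin{equation}\label{variation}
|\partial_h\partial_gF|\lesssim_{R,T}\sigma_k(g)\qquad(g\in Q,\ h\in Q^m).
\end{equation}
Applying \eqref{decay} to $g\in Q$ as well, we get $\sigma_k(g)\lesssim_R\rho_k\sum_{j\ge k+J}4^{k-j}$. Thus the left side of \eqref{variation} is at most some $\eta=O_{R,T}(4^{-J}\rho_k)$.

\smallskip\noindent\underline{Approximate tangent spaces.}
Fix $x\in\mathcal N$ and let $\theta(g)=F(xg)-F(x)$. Then
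\[
\theta(hg)-\theta(h)-\theta(g)=\partial_h\partial_gF(x).
\]
Apply Lemma \ref{linalg} to $\Sigma=\theta(Q)$ with the integer $\gamma$. We obtain vectors $\theta(h_1),\dots,\theta(h_{\gamma+1})$, with $h_i\in Q$, and a number $r$. We claim that $r\le N\eta$.

Suppose otherwise. For $a\in\{1,\dots,N\}^{\gamma+1}$ put $y_a=\prod_ih_i^{a_i}$. Removing one factor at a time, we find for $g\in Q$ that
\[
\theta(y_ag)=\sum_ia_i\theta(h_i)+\theta(g)+O_\gamma(N\eta).
\]
Hence $\Lambda\theta(y_ag)=a+O_\gamma(1)$. So $y_aQ$ and $y_{a'}Q$ are disjoint unless $|a-a'|\lesssim_\gamma1$. It follows that $Q^{(\gamma+1)N+1}$ contains $\gtrsim_\gamma N^{\gamma+1}$ disjoint translates of $Q$. For large $N$ this contradicts $\gamma$-regularity, and the claim is proved.

Thus $\theta(Q)$ lies within $O(\eta)$ of a subspace $V_x\subset\R^{D_0}$ of dimension at most $\gamma$. If $g,g^2,\dots,g^l\in Q$, then \eqref{variation} gives $\theta(g)=\theta(g^l)/l+O_{R,T}(\sigma_k(g))$. Optimize in $l$, use $e_Q\le e_k$, and use \eqref{variation} again to move the base point. The result is
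\begin{equation}\label{tangent}
\dist(\partial_gF(y),V_x)\lesssim_{R,T}4^{-J}t_k(g)+\sigma_k(g)\qquad(g\in Q,\ y\in xQ^{M_1+1}).
\end{equation}

\smallskip\noindent\underline{Choice of directions.}
Enumerate $\mathcal N$ and choose linear isometries $I_x:H_x\to\R^{D_0}$ one at a time. We require the range of $I_x$ to be orthogonal to $V_x$, and to the ranges of the earlier $I_{x'}$ with $x'\in xQ^{2M_1+1}$. By \eqref{count} this is possible once $D_0\ge\gamma+(2M_1+2)^\gamma\max_x\dim H_x$. Set
\[
f_k=\sum_{x\in\mathcal N}I_xY_x .
\]
Only $O(1)$ terms are nonzero at any point. So $f_k$ is $k$-smooth with a constant $O_T(\rho_k)$ that does not depend on the isometries or on $F$. We use this constant to define $L$.

Fix $y\in G$ and $g\in B(R\rho_k)\subset Q$. If $\partial_gY_x(y)\ne0$, then $y$ or $yg$ lies in $xQ^{M_1}$. There are $O(1)$ such $x$, and any two of them satisfy $x'\in xQ^{2M_1+1}$. The corresponding ranges are therefore mutually orthogonal, and \eqref{diag} follows from Lemma \ref{pieces}(3). Each vector $I_x\partial_gY_x(y)$ is orthogonal to $V_x$ and has norm $O_T(t_k(g))$. So \eqref{cross} follows from \eqref{tangent}.
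\end{proof}

\section{Construction of the embedding}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a top level $k_*$, and put $f_k=0$ for $k>k_*$. For $k=k_*,k_*-1,\dots,0$, obtain $f_k$ from Lemma \ref{iteration} applied to $F=\sum_{i\ge1}f_{k+iJ}$. Regard $\ell$ as a map to $\R^n$. With $D=n+JD_0$, define $\Psi:G\to\R^D$ by
\[
\Psi=\ell\ \oplus\ \frac1{\sqrt T}\bigoplus_{i=0}^{J-1}\ \sum_{k\equiv i\ (\mathrm{mod}\ J)}f_k .
\]

Fix $y,g\in G$. First consider the levels with $R\rho_k>d(g)$, and let $\xi$ be their contribution to $\partial_g\Psi(y)$. Expand the square in each residue class. By \eqref{diag}, \eqref{cross}, \eqref{errors} and Lemma \ref{square},
\[
|\xi|^2=\frac1T\sum_{k\le k_*,\ R\rho_k>d(g)}|(\pi(g)-1)u_k|^2+\big(O_T(R^{-1})+O_{R,T}(2^{-J})\big)d(g)^2 .
\]
In particular, $|\xi|\lesssim_Td(g)$ when $J$ is large.

The remaining levels satisfy $\sum\rho_k\lesssim d(g)/R$. They contribute a vector of norm $O_T(d(g)/R)$ to $\partial_g\Psi(y)$, and they contribute $O_T(d(g)^2/R^2)$ to the sum in \eqref{plancherel}. Altogether,
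\[
|\partial_g\Psi(y)|^2=|\ell(g)|^2+\frac1T\sum_{k=0}^{k_*}|(\pi(g)-1)u_k|^2+\big(O_T(R^{-1})+O_{R,T}(2^{-J})\big)d(g)^2 .
\]

Subtract $\Psi(1)$ and let $k_*\to\infty$ along an ultrafilter. The values at each point stay bounded in $\R^D$, so the pointwise limit exists. Given $\delta'>0$, choose $T$, then $R$, then $J$ large. By \eqref{plancherel} the limit map satisfies
\[
\big||\Psi(yg)-\Psi(y)|^2-d(g)^2\big|\le\delta'd(g)^2+C',\qquad y,g\in G,
\]
where $C'$ and $D$ depend only on $K,s,\delta'$.

Apply this to the dilated set $uX$, divide the map by $u$, and let $u\to\infty$ along an ultrafilter. This removes the constant $C'$. The resulting map factors through $b:G\to\overline X$ and has distortion at most $((1+\delta')/(1-\delta'))^{1/2}$. Take $\delta'$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nil}]
We use the averaging argument of \cite{AMM}. Let $f$ map $X$ to Hilbert space with $d(x,x')\le|f(x)-f(x')|\le L'd(x,x')$, where $L'\le2L$ is close to $c_2(X)$. Nilpotent groups are amenable, so we may average $|f(gx)-f(gx')|^2$ over $g$ with a right-invariant mean. The result is an invariant kernel of negative type. It is therefore the square of an invariant metric $d'$ that embeds isometrically in Hilbert space, and $d\le d'\le L'd$. The metric $d'$ is $K^{O(\log2L)}$-doubling, so Theorem \ref{main} applies to it.
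\end{proof}

\begin{proof}[Proof of Corollary \ref{carnot}]
Start from a nearly optimal embedding $f$ of the snowflake. Average $\lambda^{-2(1-\varepsilon)}|f(\alpha x)-f(\alpha x')|^2$ over the solvable group of maps $\alpha$ generated by left translations and dilations, where $\lambda$ is the dilation factor of $\alpha$. The distortion does not increase. The resulting Hilbertian metric is left-invariant and homogeneous of degree $1-\varepsilon$.

As in \cite{NN,LafN}, its balls of radius $r$ have Haar measure proportional to $r^{n_h/(1-\varepsilon)}$, where $n_h$ is the Hausdorff dimension of $(G,d_G)$. So it is $5^{2n_h}$-doubling for every $\varepsilon\le\frac12$. Apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fg}]
The two conditions are clearly necessary, so assume that they hold. The space $X$ is uniformly discrete. Joining points at distance at most $r$, for a suitable $r$, gives a connected, locally finite, vertex-transitive graph. By doubling it has polynomial growth.

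We use Trofimov's extension \cite{Tr} of Gromov's theorem \cite{Gr}. It states that such a graph has a partition into finite blocks, invariant under all automorphisms, for which the induced group of permutations of the blocks is virtually nilpotent. Give the set of blocks the Hausdorff metric coming from $X$. Then a nilpotent group acts on it isometrically with finitely many orbits. Let $Y$ be one orbit.

Choosing a point in each block embeds $Y$ bi-Lipschitzly into $X$. So Corollary \ref{nil} gives a bi-Lipschitz embedding $f:Y\to\R^D$. Sending each point to a nearest block of $Y$ gives a map $p:X\to Y$ that changes distances by a bounded additive error. Its fibers have bounded size. Number the points of each fiber by $\iota(x)=1,2,\dots$. Since $X$ and $Y$ are uniformly discrete, $x\mapsto(f(p(x)),\iota(x))$ is a bi-Lipschitz embedding into $\R^{D+1}$.
\end{proof}

We end with the intrinsic criterion mentioned in the introduction. In it the implied constants may depend on $G$ and $d$.

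\begin{theorem}\label{intrinsic}
Let $d$ be a left-invariant metric with finite balls on a nilpotent group $G$. Then $(G,d)$ embeds bi-Lipschitzly into some $\R^D$ if and only if it is doubling and there are $A>1$, $\gamma,n\in\mathbb N$, a homomorphism $\ell:G\to\R^n$, and finite $\gamma$-regular sets $E_k$, with $E_0=\{1\}$ and $E_k^2\subset E_{k+1}$, such that
\[
d(1,g)^2\asymp|\ell(g)|^2+\sum_{k\ge0}A^{2k}e_{E_k}(g)^2,\qquad g\in G .
\]
\end{theorem}

\begin{proof}
Suppose that $(G,d)$ embeds. By averaging we may assume that it is an orbit in Hilbert space. Sections \ref{sec:flat} and \ref{sec:LP} then apply to the discrete group $G$ itself. Take $E_{k+1}=P_k$. Lemma \ref{square} and uniform discreteness bound the right side by $O(d(1,g)^2)$. The reverse bound follows from \eqref{plancherel} with $T$ large, since for $g\ne1$ the term $k=0$ absorbs the additive error.

Conversely, let $\varphi_k$ be the function of Corollary \ref{bump} for $E_k$, normalized in $\ell_2(G)$. Then $\|\nabla_g\varphi_k\|_2\lesssim e_{E_k}(g)$. There is a fixed integer $C$ such that $\varphi_k$ and $\lambda_{g^N}\varphi_k$ have disjoint supports whenever $g^N\notin E_{k+C}$. In that case $\|\nabla_g\varphi_k\|_2\ge\sqrt2/N$. Hence $\|\nabla_g\varphi_k\|_2\gtrsim e_{E_{k+C}}(g)$. Also $\|\nabla_g\varphi_0\|_2=\sqrt2$ for $g\ne1$. So $g\mapsto\ell(g)\oplus\bigoplus_kA^k\nabla_g\varphi_k$ is a bi-Lipschitz embedding into Hilbert space. Apply Corollary \ref{nil}.
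\end{proof}

\end{document}
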